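\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Nearly Efficient Truthful Fair Division\\ under Correlated Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of many indivisible items among strategic agents with additive values, without money. Items are independent draws from a prior that may correlate the agents in any way. Truthfulness must hold in expectation over the mechanism's coins, whatever the other agents report. Earlier truthful mechanisms guarantee only a constant fraction of efficiency: about $0.745$ when agents are i.i.d., and $1/e$ in general.

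We show that the cost of truthfulness is governed by one statistic of the prior, its \emph{rivalry} $\Delta$. This is the largest amount, in units of one agent's income, by which some pair of agents both outbid everybody else in the competitive equilibrium from equal incomes. For every prior, we give a truthful mechanism under which every agent receives an $e^{-\Delta}-o(1)$ fraction of her equilibrium utility. It is envy-free with high probability, provided that no two agents have proportional values. The dependence on $\Delta$ is optimal up to a constant: for every number of agents and every $\Delta\le 1$, some prior forces every truthful mechanism to lose a $\Delta/80$ fraction.

In every prior, the rivalry of an average pair among the $n$ agents is at most $2/(n-1)$. In exchangeable priors this holds for every pair. For these priors we also give a single truthful mechanism that knows nothing about the prior, allocates every item, is envy-free with high probability, and obtains a $1-7/n-o(1)$ fraction of the optimal welfare.
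\end{abstract}

\section{Introduction}

A rule for dividing goods without money should be fair, efficient, and safe for agents to answer honestly. On worst-case inputs these goals conflict. Deterministic truthful mechanisms fail weak fairness requirements even for two agents~\cite{ABCM17}. With lotteries, no truthful mechanism can promise each of $n$ agents more than an $\frac{n+1}{2n}$ fraction of her utility in the competitive equilibrium from equal incomes~\cite{CGG13}.

Halpern, Psomas and Zhang~\cite{HPZ26} asked whether the conflict persists on random instances. For i.i.d.\ values, they showed that picking sequences reach the i.i.d.\ prophet constant, about $0.745$, and that they reach $1/2$ together with envy-freeness. Efficiency approaching $1$ was obtained only under Bayesian incentive compatibility. They left open how much dominant strategies must lose with more than two agents, and whether efficiency can be obtained when agents' values are correlated. Garg, Narayan and Shen~\cite{GNS25} gave a mechanism that is truthful in expectation and envy-free with high probability under correlation. They asked whether Pareto efficiency can be added.

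Correlation is the realistic case, since people tend to agree on which items are good. It also removes the independence on which prophet inequalities rely. The best general efficiency guarantee that we know of for correlated values is the worst-case factor $1/e$ of the Partial Allocation mechanism~\cite{CGG13}.

This paper asks which feature of a market makes truthfulness expensive. Our answer is duopoly. A constant loss can be forced only if some two agents compete, by themselves, over a constant fraction of an income. Otherwise fairness, near-efficiency and exact truthfulness can be had together.

\subsection{Our Contribution}

We call a mechanism truthful if honest reporting maximizes an agent's expected utility for \emph{every} report of the others. The expectation is only over the mechanism's coins. The prior is used to measure performance and plays no role in incentives.

Scale the agents' values by their weights in the equal-income equilibrium of the prior, so that each agent has income $1$. The \emph{rivalry} $\Delta_{ij}$ of two agents is the expected amount by which the lower of their two scaled values exceeds the scaled values of everybody else. Let $\Delta$ be the largest rivalry.

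Our main result is that, for every prior, a truthful mechanism gives every agent an $e^{-\Delta}-o(1)$ fraction of her equilibrium utility (Theorem~\ref{thm:main}). It is envy-free with high probability unless two agents have proportional values. The same construction implements any other weighted-welfare optimum, and each agent's loss then depends only on her own rivalries. If every agent belongs to a group of at least $k$ interchangeable agents, then $\Delta\le 2/(k-1)$, however the values are correlated (Corollary~\ref{cor:groups}).

We then show that a loss of order $\Delta$ is unavoidable for some priors, for any number of agents (Theorem~\ref{thm:lower}). The worst-case price of truthfulness at rivalry $\Delta\le1$ is therefore $\Theta(\Delta)$.

The mechanism of Theorem~\ref{thm:main} uses the prior and discards items. For exchangeable priors, which include the i.i.d.\ priors of~\cite{HPZ26}, neither is needed. One prior-independent mechanism allocates all items, obtains a $1-7/n-o(1)$ fraction of the optimal welfare, and is envy-free with high probability (Theorem~\ref{thm:exch}).

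Both mechanisms rest on one idea. Each agent takes her favorite bundle among those that leave enough for every other agent to reach a prescribed utility floor. The agents choose separately, so nothing obviously stops two of them from taking the same item. We show that their choices fit together whenever the reported welfare is not unusually high. Any two agents can certify this condition between them, without either using her own report.

Our mechanisms are deterministic for divisible items, but use lotteries for indivisible ones. We do not settle the question of~\cite{HPZ26} for deterministic mechanisms. Our lower bound does apply to them.

\subsection{Related Work}

\paragraph{Incentives in Fair Division.}
The closest earlier mechanism is Partial Allocation, due to Cole, Gkatzelis and Goel~\cite{CGG13}. An agent keeps a fraction of her bundle that is proportional to the product of the other agents' utilities, and we borrow this device. Our additions are the utility floors, the pairwise certificates, and the proof that they permit a much more generous normalization. The same paper gives a nearly efficient mechanism for markets in which every item costs many incomes. In our setting items are numerous and cheap. Recent work studies worst-case ex-post fairness under truthfulness in expectation~\cite{BFM26,MTW26}, and truthful fair division with predictions~\cite{CEEV24}.

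\paragraph{Asymptotic Fair Division.}
Without incentives, envy-free and efficient allocations exist with high probability for i.i.d.\ values~\cite{DGKPS14} and for independent, non-identical values~\cite{BG22}. With Bayesian incentives, linking many independent decisions gives approximate efficiency~\cite{JS07,HPZ26}. To turn approximate envy-freeness into exact envy-freeness, we mix in a rule with a strict envy margin. The rule belongs to the scoring-rule family of~\cite{FWVP24}, and rounding a truthful rule with a margin is the approach of~\cite{GNS25}.

\paragraph{Redistribution.}
With money, the Bailey--Cavallo mechanism~\cite{Bailey97,Cavallo06} sells one item and returns all the revenue except $2/n$ times the gap between the second and third bids. The same gap appears in our definition of rivalry. Our lower bound is in the spirit of the budget-balance impossibility of Green and Laffont~\cite{GL79}, and we use their device of an ignored agent who absorbs the surplus. Cancelling cycles of trades, as in Lemma~\ref{lem:paths}, is standard for linear utilities; see, e.g.,~\cite{SS22}.

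\section{Model}

There are $n\ge2$ agents $\N=[n]$ and $m$ items. Agent $i$ has additive values $v_i\in\mathbb{R}^m_{\ge0}$. A \emph{prior} $\D$ is a distribution on $[0,1]^n$ under which each agent has positive expected value. The vectors $(v_{1,g},\dots,v_{n,g})$ are drawn from $\D$ independently for each item $g$. We write $V=(V_1,\dots,V_n)$ for a single draw. The prior is \emph{nondegenerate} if there are no $i\ne j$ and constant $c$ with $V_i=cV_j$ almost surely. It is \emph{exchangeable} if it is invariant under permutations of the agents. Asymptotic notation refers to $m\to\infty$ with $n$ and $\D$ fixed, and \emph{with high probability} means with probability $1-o(1)$.

An \emph{allocation} is a matrix $x\in[0,1]^{n\times m}$ whose columns sum to at most $1$. It is \emph{complete} if they sum to exactly $1$. A mechanism maps bids $b=(b_1,\dots,b_n)$ to an allocation $x(b)$. It is \emph{truthful} if, for all $i$ and all nonnegative $v_i$, $b_i$ and $b_{-i}$,
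\[
v_i\cdot x_i(v_i,b_{-i})\ \ge\ v_i\cdot x_i(b_i,b_{-i}).
\]
Each item $g$ is then given to agent $i$ with probability $x_{i,g}$, independently across items. This produces bundles $A_1,\dots,A_n$. They are \emph{envy-free} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$. By Hoeffding's inequality, with high probability,
\begin{equation}\label{eq:round}
|v_i(A_j)-v_i\cdot x_j|\le\sqrt{m\log m}\qquad\text{for all }i,j.
\end{equation}
A mechanism achieves an \emph{$\alpha$ approximation to welfare} if $\E[\sum_i v_i(A_i)]\ge\alpha\, m\,\E[\max_iV_i]$.

A \emph{target} consists of weights $\lambda_1,\dots,\lambda_n>0$ and a rule $z$ that splits each item among the agents maximizing $\lambda_iV_i$. We require $u_i=\E[V_iz_i(V)]$ to be positive for all $i$, and we call $\beta_i=\lambda_iu_i$ the \emph{income} of agent $i$.

The \emph{equal-income target} has $\beta_i=1$ for all $i$. It always exists, by the argument of Eisenberg and Gale~\cite{EG59}. Maximize $\sum_i\log u_i$ over the compact convex set of utility vectors attainable by rules, and put $\lambda_i=1/u_i$. The first-order condition says that the maximizing rule serves only agents maximizing $\lambda_iV_i$. The maximizing utility vector is unique. For an exchangeable prior its weights are therefore equal, and this target maximizes welfare.

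\begin{definition}[Rivalry]
Given a target, the rivalry of agents $i\ne j$ is
\[
\Delta_{ij}=\E\Big[\Big(\min\{\lambda_iV_i,\lambda_jV_j\}-\max_{l\ne i,j}\lambda_lV_l\Big)^+\Big],
\]
where a maximum over the empty set is $0$. Let $\Delta_i=\max_{j\ne i}\Delta_{ij}$ and $\Delta=\max_i\Delta_i$.
\end{definition}

We write $-i$ for $\N\setminus\{i\}$, and similarly $-ij$ and $-ijk$. For nonnegative reals $r_1,\dots,r_n$,
\begin{equation}\label{eq:pair}
\max_{-i}r+\max_{-j}r-\max_{-ij}r-\max_{\N}r=\Big(\min\{r_i,r_j\}-\max_{-ij}r\Big)^+\ \ge 0.
\end{equation}
To check this, assume $r_i\ge r_j$, so that $\max_{-j}r=\max_\N r$.

\section{Arbitrary Priors}

\begin{theorem}\label{thm:main}
Fix any prior and any target.
\begin{enumerate}[label=(\arabic*)]
\item There is a truthful mechanism under which, with high probability, every agent $i$ has
\[v_i(A_i)\ge\big(e^{-\Delta_i/\beta_i}-o(1)\big)\,m\,u_i.\]
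\item For the equal-income target of a nondegenerate prior, there is a truthful mechanism that, with high probability, is envy-free and gives every agent $v_i(A_i)\ge(e^{-\Delta}-o(1))\,m\,u_i$.
\end{enumerate}
\end{theorem}

The outcome in part (2) is approximately Pareto efficient. With high probability, every allocation $A'$ has $\sum_i\lambda_iv_i(A'_i)\le(n+o(1))m$. Hence no allocation improves all agents by a factor greater than $e^{\Delta}+o(1)$.

Before the proof, we record that large rivalries are rare.

\begin{corollary}\label{cor:groups}
Consider the equal-income target. In every prior, the average of $\Delta_{ij}$ over all pairs is at most $2/(n-1)$. Suppose further that the agents are partitioned into groups of size at least $k\ge2$, and that the prior is invariant under permutations within each group. Then $\Delta\le2/(k-1)$, so Theorem~\ref{thm:main} gives every agent a $1-\frac{2}{k-1}-o(1)$ fraction of her equilibrium utility.
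\end{corollary}

\begin{proof}
For a given $V$, the expression defining $\Delta_{ij}$ is positive for at most one pair. In that case the target gives the item to that pair, and the expression is at most the winning scaled value. Hence, for every $S\subseteq\N$,
\[
\sum_{\{i,j\}\subseteq S}\Delta_{ij}\le\sum_{i\in S}\beta_i=|S|.
\]
Taking $S=\N$ gives the first claim. For the second, uniqueness makes the weights constant on each group, so $\Delta_{ij}$ depends only on the groups of $i$ and $j$. Within a group $G$ it is at most $|G|/\binom{|G|}{2}\le 2/(k-1)$. Across groups $G$ and $H$ it is at most $(|G|+|H|)/(|G||H|)\le2/k$.
\end{proof}

\subsection{The Mechanism}

In Partial Allocation, an agent effectively chooses an allocation and keeps a fraction of her part. The fraction is the product of the others' utilities, divided by the product they would reach in her absence. This normalization keeps the fraction below $1$, and it is the source of the factor $1/e$.

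With a prior, we would like to divide by roughly the product that the others reach in her \emph{presence}. On unusual bids the fraction would then exceed $1$, so it must be capped. But an agent at the cap no longer cares about the harm she does, and may claim items that someone else has also been promised. The floors prevent this.

The mechanism has parameters $\lambda_i>0$, floors $t_i>0$, charges $Z_i\ge0$ and thresholds $a_i$, one of each per agent. Let $T=\sum_it_i$. Given the bids, define
\[
w_{i,g}=\frac{\lambda_ib_{i,g}}{m},\qquad U_i(y)=\sum_gw_{i,g}\,y_{i,g},\qquad W(S)=\sum_g\max_{l\in S}w_{l,g}.
\]
Let $Y_i$ be the set of allocations $y$ with $U_l(y)\ge t_l$ for all $l\ne i$. For $y\in Y_i$, let
\[
F_i(y)=\min\Big\{1,\ \exp\Big(\frac1{t_i}\Big(\sum_{l\ne i}t_l\log\frac{U_l(y)}{t_l}-Z_i\Big)\Big)\Big\}.
\]

\begin{definition}[Reference allocation]\label{def:ref}
A reference allocation for the floors $t$ is an allocation $x$ that first maximizes $\sum_l\min\{U_l(x),t_l\}$ and, subject to this, maximizes $\sum_lt_l\log\max\{U_l(x),t_l\}$. We delete all shares with $w_{l,g}=0$, which changes no utility.
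\end{definition}

A reference allocation exists by compactness. It is Pareto optimal for $U$, because raising any one $U_l$ improves the lexicographic objective.

\begin{definition}[Floor mechanism]\label{def:mech}
Agent $i$ is \emph{active} if $Y_i\ne\emptyset$ and
\begin{equation}\label{eq:test}
W(-i)\le a_i,\qquad W(-ij)\ge a_i+a_j-T-\min\{Z_i,Z_j\}\quad\text{for all }j\ne i.
\end{equation}
Inactive agents receive nothing. Fix a reference allocation $x$. For each active agent $i$, consider the maximizers of $F_i(y)\,U_i(y)$ over $Y_i$, and let $y^i$ be one that is closest to $x$ in $\ell_1$ distance.\footnote{Remaining ties, here and in the choice of $x$, are broken lexicographically.} Agent $i$ receives $X_i=F_i(y^i)\,y^i_i$.
\end{definition}

Whether $i$ is active, the set $Y_i$, and the function $F_i$ all depend only on $b_{-i}$. An active agent therefore faces the menu $\{F_i(y)y_i:y\in Y_i\}$, which she cannot influence, and receives its best element according to her bid. So the mechanism is truthful. What needs proof is that no item is over-allocated.

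\subsection{Feasibility}

We compare an agent's choice with the reference allocation through the trades that turn one into the other. The following lemma is proved in Appendix~\ref{app:paths}.

\begin{lemma}\label{lem:paths}
Let $x$ be Pareto optimal for $U$, with $x_{k,g}>0$ only if $w_{k,g}>0$. Let $\Y$ be a nonempty compact set of allocations such that $y\in\Y$ and $U(y')\ge U(y)$ imply $y'\in\Y$. Let $y\in\Y$ be closest to $x$ in $\ell_1$ distance. Draw an arc $k\to l$ whenever some item $g$ has $y_{k,g}<x_{k,g}$ and $y_{l,g}>x_{l,g}$. Call an agent a \emph{source} if she has outgoing but no incoming arcs, and a \emph{sink} if she has incoming but no outgoing arcs.
\begin{enumerate}[label=(\alph*)]
\item The graph is acyclic, and $y_{k,g}>0$ only if $w_{k,g}>0$.
\item An agent $k$ with no incoming arc has $y_k\le x_k$. A source $k$ has $U_k(y)<U_k(x)$, and a sink $l$ has $U_l(y)>U_l(x)$.
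\item For every directed path from $k$ to $l\ne k$, there are $\rho>0$ and a matrix $d$ with $U_k(d)=-1$, $U_l(d)=\rho$, and $U_j(d)=0$ for all other $j$. For all small $\eps>0$, both $x+\eps d$ and $y-\eps d$ are allocations, and $y-\eps d$ is strictly closer to $x$ than $y$ is.
\end{enumerate}
\end{lemma}

The next lemma is the heart of the paper. It says that an agent asks for no more than her reference bundle, as long as the welfare exceeds the sum of the floors by at most her charge.

\begin{lemma}\label{lem:contain}
If agent $i$ is active and $W(\N)\le T+Z_i$, then $y^i_i\le x_i$.
\end{lemma}

\begin{proof}
Write $y=y^i$. Agent $i$'s objective and constraints are continuous and monotone in every $U_l$, so Lemma~\ref{lem:paths} applies to her set of maximizers. Suppose that $y_i\not\le x_i$. Then $i$ has an incoming arc. Follow arcs backward from $i$ to a source $k\ne i$, and forward from $i$ to a sink $l$, possibly $l=i$. Take $\rho$ and $d$ for the resulting path. We have
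\begin{equation}\label{eq:ends}
U_k(x)>U_k(y)\ge t_k\qquad\text{and}\qquad U_l(y)>U_l(x).
\end{equation}

First move from $x$ to $x+\eps d$. Agent $k$ stays above her floor, and agent $l$ gains. Since $x$ maximizes the first objective in Definition~\ref{def:ref}, we must have $U_l(x)\ge t_l$. The move then leaves the first objective unchanged, so it cannot increase the second. This gives $\rho\, t_l/U_l(x)\le t_k/U_k(x)$. By~\eqref{eq:ends},
\begin{equation}\label{eq:rate}
U_l(y)>t_l\qquad\text{and}\qquad\frac{\rho\, t_l}{U_l(y)}<\frac{t_k}{U_k(y)}.
\end{equation}

Now move from $y$ to $y-\eps d$. Agent $i$ has an incoming arc, so $U_i(y)>0$, and
\[
\Phi(y)=\sum_{j\in\N}t_j\log\frac{U_j(y)}{t_j}
\]
is finite. By~\eqref{eq:rate}, for small $\eps$ the move stays in $Y_i$ and strictly increases $\Phi$.

\emph{Case 1: $l\ne i$.} The move leaves $U_i$ unchanged, so it weakly increases $F_i$. Then $y-\eps d$ is a maximizer that is closer to $x$, a contradiction.

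\emph{Case 2: $l=i$.} Here $U_i(y)>t_i$. Using $\log r\le r-1$,
\[
\sum_{j\ne i}t_j\log\frac{U_j(y)}{t_j}<\Phi(y)\le\sum_{j}\big(U_j(y)-t_j\big)\le W(\N)-T\le Z_i.
\]
So the cap in $F_i$ is slack near $y$, and there agent $i$'s objective equals $t_i\exp((\Phi-Z_i)/t_i)$. The move strictly increases it, a contradiction.
\end{proof}

\begin{proposition}\label{prop:feasible}
For all parameters and all bids, $(X_1,\dots,X_n)$ is an allocation.
\end{proposition}

\begin{proof}
This is clear if at most one agent is active. Otherwise, let $i$ be active and let $j\ne i$ be another active agent. By~\eqref{eq:pair} and the tests~\eqref{eq:test} of both agents,
\[
W(\N)\le W(-i)+W(-j)-W(-ij)\le T+\min\{Z_i,Z_j\}.
\]
Lemma~\ref{lem:contain} gives $X_i\le x_i$ for every active $i$, and $x$ is an allocation.
\end{proof}

\subsection{Efficiency and Fairness}

The guarantees of the mechanism hold profile by profile.

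\begin{lemma}\label{lem:value}
Suppose that all agents pass the tests~\eqref{eq:test} and that some allocation meets all $n$ floors. Then $w_i\cdot X_i\ge t_ie^{-Z_i/t_i}$ for all $i$. If, in addition, all floors equal $t$ and all charges equal $Z$, then for all $i$ and $j$,
\[
w_i\cdot X_j\le t\,e^{-Z/t}\,e^{(W(\N)-T)/t}.
\]
\end{lemma}

\begin{proof}
An allocation $y$ that meets all floors lies in $Y_i$, and has $F_i(y)\ge e^{-Z_i/t_i}$ and $U_i(y)\ge t_i$. This gives the first bound.

For the second, write $y=y^j$ and $q=\sum_gy_{j,g}\max_lw_{l,g}$. Then $w_i\cdot y_j\le q$ and $q+\sum_{l\ne j}U_l(y)\le W(\N)$. Applying $r\le e^{r-1}$ to each of $n$ factors,
\[
w_i\cdot X_j\le t\,e^{-Z/t}\cdot\frac qt\prod_{l\ne j}\frac{U_l(y)}t\le t\,e^{-Z/t}\,e^{W(\N)/t-n}.\qedhere
\]
\end{proof}

The lemma will leave a sublinear amount of envy. The next one, proved in Appendix~\ref{app:margin}, removes it.

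\begin{lemma}\label{lem:margin}
There is a truthful, complete, prior-independent mechanism $x^\circ$ with the following property. Let the prior be nondegenerate. Let $X$ be a mechanism such that, with high probability, $v_i\cdot X_j-v_i\cdot X_i\le O(m^{3/4})$ for all $i,j$. Then $(1-m^{-1/10})X+m^{-1/10}x^\circ$ is envy-free with high probability.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=m^{-1/4}$, with $m$ large enough that $\eta<\min_i\beta_i$. Let $\omega(S)=\E[\max_{l\in S}\lambda_lV_l]$, so that $\omega(\N)=\sum_i\beta_i$. Run the floor mechanism with the target's weights and
\[
t_i=\beta_i-\eta,\qquad a_i=\omega(-i)+\eta,\qquad Z_i=\Delta_i+(n+3)\eta.
\]
It is truthful, and it is feasible by Proposition~\ref{prop:feasible}.

Let $y^*$ be the allocation that applies the rule $z$ to each item. Under truthful bids, each $W(S)$ and each $U_i(y^*)$ is an average of $m$ bounded i.i.d.\ variables. With high probability, all of them are within $\eta$ of their means $\omega(S)$ and $\beta_i$. Assume this event. Then $y^*$ meets all floors, and $W(-i)\le a_i$. Taking expectations in~\eqref{eq:pair},
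\[
a_i+a_j-T-\min\{Z_i,Z_j\}=\omega(-ij)+\Delta_{ij}+(n+2)\eta-\min\{Z_i,Z_j\}\le\omega(-ij)-\eta.
\]
So all agents pass the tests. By Lemma~\ref{lem:value},
\[
v_i\cdot X_i\ge\frac m{\lambda_i}\,t_ie^{-Z_i/t_i}=\big(e^{-\Delta_i/\beta_i}-O(\eta)\big)\,m\,u_i.
\]
Together with~\eqref{eq:round}, this proves part (1).

For part (2), all floors equal $1-\eta$, and we give every agent the charge $Z=\Delta+(n+3)\eta$. The same calculation gives the utility bound. Also $W(\N)-T\le(n+1)\eta$, so Lemma~\ref{lem:value} gives $w_i\cdot X_j-w_i\cdot X_i\le O(\eta)$. In the original units this envy is $O(m^{3/4})$. We now apply Lemma~\ref{lem:margin}. The mixture is truthful and costs each agent only a $1-o(1)$ factor.
\end{proof}

\subsection{A Matching Bound}

\begin{theorem}\label{thm:lower}
For every $n\ge2$ and $\delta\in(0,1]$, there is a nondegenerate prior whose equal-income target has $\Delta=\delta$ and for which the following holds. Under every truthful mechanism, some agent $i$ has expected utility at most $(1-\delta/80+o(1))\,m\,u_i$.
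\end{theorem}

The proof changes how the values of two agents are correlated, while keeping each agent's multiset of values fixed. Either agent can then misreport so that the profile looks typical again. If the mechanism is nearly efficient on typical profiles, the two deviations together are worth more than the total available welfare.

\begin{proof}
For readability we use values in $[0,4]$. The pair $(V_1,V_2)$ takes each of the types $(0,0)$, $(4,4)$, $(3,4)$, $(4,3)$ with probability $p$. It takes each of $(1,0)$ and $(0,1)$ with probability $\mu\ge p$. The other agents have value $0$ for these items. If $n>2$, the remaining probability is positive and is split among items valued by exactly one agent $l\ge3$.

By symmetry, the equal-income target has $u_1=u_2=u:=\mu+6p$ and $\Delta_{12}=10p/u$. All other rivalries are $0$. Since $\Delta_{12}$ ranges over $(0,10/7]$ as $\mu/p$ ranges over $[1,\infty)$, we can choose $\Delta=\delta$.

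Averaging a mechanism over all relabelings of the items preserves truthfulness and expected utilities. We may therefore assume that the share an agent gets of an item depends only on its reported type and on the numbers of items of each type.

Fix a profile $v$ in the support, and let $k$ be the smallest of the counts of the six types above. Write $x_i(\cdot,\cdot)$ for the shares at $v$, and $R_i$ for agent $i$'s utility. Let $\OPT=\sum_g\max\{v_{1,g},v_{2,g}\}$ and $L=\OPT-R_1-R_2$. We claim that $L\ge k/4$. Assume $k\ge1$, and put
\[
s=(1-x_1(1,0))+(1-x_2(0,1))+x_1(3,4)+x_2(4,3).
\]
Each term is a lower bound on the welfare lost per item of the corresponding type. Hence $L\ge ks$.

Form a profile $v'$ by changing $k$ items of type $(0,0)$ into $(4,0)$, and $k$ items of type $(4,4)$ into $(0,4)$. This raises $\OPT$ by $4k$. At $v'$, agent $1$ can misreport as follows:
\begin{itemize}
\item she bids $1$ on the $k$ items of type $(4,0)$, and $0$ on $k$ items of type $(1,0)$;
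\item she bids $3$ on the $k$ items of type $(0,4)$, and $4$ on $k$ items of type $(3,4)$.
\end{itemize}
The reported profile is a relabeling of $v$. Compare her true utility with $R_1$. The first change adds at least $k(4x_1(1,0)-x_1(1,0))$. The second adds $k(3x_1(4,4)-4x_1(4,4)-3x_1(3,4))$. By truthfulness, her utility at $v'$ is at least
\[
R_1+k\big(3x_1(1,0)-x_1(4,4)-3x_1(3,4)\big).
\]
The type counts of $v'$ are obtained from those of $v$ by a change that is symmetric in the two agents. So agent $2$ has the mirror-image deviation. Adding the two bounds and using $x_1(4,4)+x_2(4,4)\le1$,
\[
\OPT+4k\ \ge\ R_1+R_2+k(5-3s)\ \ge\ \OPT+5k-4L.
\]
This proves the claim.

Finally, $\E[k]=(p-o(1))m$ and $\E[\OPT]=2um$. So one of agents $1$ and $2$ has expected utility at most $(u-p/8+o(1))m=(1-\delta/80+o(1))\,m\,u$.
\end{proof}

\section{Exchangeable Priors}

When agents are interchangeable, the floors can be estimated from the other agents' bids, and nothing needs to be thrown away.

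\begin{theorem}\label{thm:exch}
For every $n\ge8$, there is a truthful, prior-independent mechanism that always allocates every item and has the following guarantees. For every exchangeable prior, it achieves a $1-7/n-o(1)$ approximation to welfare. If the prior is also nondegenerate, it is envy-free with high probability.
\end{theorem}

We first dispense with the prior, and then with discarding. In the first step, different agents face different floors. This is harmless, because an agent whose floors are higher than those of the reference allocation still stays inside her reference bundle.

\begin{proposition}\label{prop:free}
For every $n\ge7$, there is a truthful, prior-independent mechanism that achieves a $1-6/n-o(1)$ approximation to welfare for every exchangeable prior.
\end{proposition}

\begin{proof}
Define $w$, $U$ and $W$ as before, with all $\lambda_i=1$, and let $\eta=m^{-1/4}$. Put
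\[
c_{ij}=\eta+\max_{k\ne i,j}\big(W(-ij)-W(-ijk)\big),\qquad\tau_i=\frac1n\Big(W(-i)+\max_{j\ne i}c_{ij}\Big).
\]
Let $Y_i$ be the set of allocations that give every $l\ne i$ utility at least $\tau_i$. Agent $i$ is active if $Y_i\ne\emptyset$ and $W(-i)-W(-ij)\le c_{ij}$ for all $j\ne i$.

Let $\tau$ be the smallest $\tau_i$ among active agents, and let $x$ be a reference allocation with all floors equal to $\tau$. An active agent $i$ receives $y^i_i$, where $y^i$ is a maximizer of $U_i$ over $Y_i$ that is closest to $x$. An inactive agent receives the items on which she is the only positive bidder. Neither $Y_i$ nor whether $i$ is active depends on $b_i$, so the mechanism is truthful.

\paragraph{Feasibility.}
By Lemma~\ref{lem:paths}(a), agents receive only items on which they bid positively. So the items of inactive agents cause no conflict, and we may assume that at least two agents are active. For active $i\ne j$, \eqref{eq:pair} and the test of agent $j$ give
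\[
W(\N)\le W(-i)+W(-j)-W(-ij)\le W(-i)+c_{ij}\le n\tau_i.
\]
Hence $W(\N)\le n\tau$.

We show that $y^i_i\le x_i$ for every active $i$. If not, $i$ has an incoming arc in the graph of Lemma~\ref{lem:paths} for $y=y^i$. An agent $k$ with no incoming arc is then different from $i$, so $U_k(x)\ge U_k(y)\ge\tau$. The first inequality is strict if $k$ is a source, and there is at least one source.

An agent $l$ with an incoming arc is reachable from some source $k$, and $U_k(x)>\tau$. If $U_l(x)<\tau$, then $x+\eps d$ would improve the first objective in Definition~\ref{def:ref}. So $U_l(x)\ge\tau$ as well. Summing over all agents gives $W(\N)>n\tau$, a contradiction.

\paragraph{Welfare.}
Let $h_k$ be the expected maximum of $k$ of the values, and let $\delta_k=h_k-h_{k-1}$. By~\eqref{eq:pair}, $\delta_k$ is nonincreasing in $k$. Let $\sigma$ be the expected second-highest of all $n$ values. If $\sigma=0$, each item has at most one positive value. Every agent, active or not, then receives all the items she values. So assume $\sigma>0$.

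With high probability, every $W(S)$ is within $o(\eta)$ of $h_{|S|}$. Since $\delta_{n-1}\le\delta_{n-2}$, all the tests then pass, and
\[
\tau_i=\frac{h_{n-1}+\delta_{n-2}}n+o(1)=\frac{h_n}n+\frac{\delta_{n-2}-\delta_n}n+o(1).
\]
Rank the agents by value, breaking ties uniformly at random. By exchangeability, the ranking is uniform and independent of the sorted values. Now
\begin{align*}
\delta_{n-2}-\delta_n&=\E\Big[\big(V_1-\max_{l\ge4}V_l\big)^+-\big(V_1-\max_{l\ge2}V_l\big)^+\Big]\\
&=\E\Big[\big(\min\{V_1,\max\{V_2,V_3\}\}-\max_{l\ge4}V_l\big)^+\Big].
\end{align*}
The last integrand is at most the second-highest value. It vanishes unless the two top-ranked agents both lie in $\{1,2,3\}$, which has probability $6/(n(n-1))$. Therefore
\[
\tau_i\le\frac{h_n}n+\frac6n\cdot\frac\sigma{n(n-1)}+o(1).
\]

Fix $\gamma\in(6/n,1)$ and an agent $i$. Give each item to the top-ranked agent, except that when $i$ is ranked first, a $\gamma$ fraction goes to the agent ranked second. With high probability, each $l\ne i$ then has utility $h_n/n+\gamma\sigma/(n(n-1))-o(1)$, which exceeds $\tau_i$. Agent $i$ has utility $(1-\gamma)h_n/n-o(1)$. So $i$ is active and receives at least this much. Summing over $i$ and letting $\gamma$ approach $6/n$ completes the proof.
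\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exch}]
Split the items into blocks of size $k=\lceil m^{1/3}\rceil$, and divide the fewer than $k$ remaining items equally. In each block, order the agents uniformly at random. Run the mechanism of Proposition~\ref{prop:free} on the first $n-1$ agents, and give everything it leaves to the last agent. Let $X$ be the resulting allocation, averaged over the orders.

The allocation $X$ is complete. It is truthful, since the bid of the last agent is ignored. By exchangeability, $h_{n-1}\ge\frac{n-1}nh_n$. Hence the approximation to welfare is at least
\[
\frac{n-1}n\Big(1-\frac6{n-1}\Big)-o(1)=1-\frac7n-o(1).
\]

We next show that there is no envy in expectation. Fix a block and an order, say $1,\dots,n$, and let $x$ be the allocation of the block. An agent $i<n$ does not gain by bidding $v_n$, and swapping $v_i$ with $v_n$ preserves the prior. So
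\[
\E[v_i\cdot x_i(v_i,\ldots)]\ge\E[v_i\cdot x_i(v_n,\ldots)]=\E[v_n\cdot x_i(v_i,\ldots)],
\]
where the dots stand for the values of the agents other than $i$ and $n$. Sum over $i<n$ and add the utility of agent $n$. This shows that the expected welfare of the block is at least $k\,\E[V_1]$.

After averaging over orders, all agents are symmetric. Each therefore expects at least $k\,\E[V_1]/n$ from her own share of the block. She values the other $n-1$ shares equally in expectation, and all $n$ shares together at $k\,\E[V_1]$. So her expected envy within the block is nonpositive.

The blocks are independent, and each contributes at most $k$ in absolute value to the envy. By Hoeffding's inequality, with high probability,
\[
v_i\cdot X_j-v_i\cdot X_i\le O\big(\sqrt{mk\log m}\big)\le O(m^{3/4})\qquad\text{for all }i,j.
\]
We finish by mixing with $x^\circ$ as in Lemma~\ref{lem:margin}. This preserves truthfulness, completeness and prior-independence.
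\end{proof}

\section{Discussion}

We have shown that the loss from truthfulness in a market with many items is controlled by competition within pairs of agents. Neither independence nor symmetry is needed. Several questions remain.

\paragraph{Deterministic Mechanisms.}
Our feasibility proofs move arbitrarily small amounts of items, and they let the mechanism coordinate agents who are exactly indifferent. With whole items, two agents who are nearly indifferent may choose overlapping bundles. We do not know whether Theorem~\ref{thm:main} holds for deterministic mechanisms.

\paragraph{Tightness for Symmetric Priors.}
The prior in Theorem~\ref{thm:lower} singles out two agents, so it does not show that the $O(1/n)$ loss is optimal for exchangeable priors. With money, the waste of the Bailey--Cavallo mechanism can be reduced to an exponentially small fraction~\cite{GC09,Moulin09}. It would be interesting to know whether the same is possible without money.

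\paragraph{Beyond Additive Valuations.}
The menus of the floor mechanism make sense for any concave, homogeneous valuations. Lemma~\ref{lem:contain}, however, uses the fact that an agent who is asked to leave more for the others keeps a subset of her bundle. Complementarities can break this, and would call for a different argument.

\appendix

\section{Proof of Lemma~\ref{lem:paths}}\label{app:paths}

\begin{proof}
Suppose that $y_{l,g}>x_{l,g}$. Then $w_{l,g}>0$, since otherwise lowering $y_{l,g}$ would keep $y$ in $\Y$ and bring it closer to $x$. By Pareto optimality, $x$ allocates all of $g$. So some $k$ has $y_{k,g}<x_{k,g}$, and $l$ has an incoming arc.

Suppose that $y_{k,g}<x_{k,g}$. Then $w_{k,g}>0$ by the assumption on $x$. Also $y$ allocates all of $g$, since otherwise raising $y_{k,g}$ slightly would keep $y$ in $\Y$ and bring it closer to $x$. So some $l$ has $y_{l,g}>x_{l,g}$, and $k$ has an outgoing arc.

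Thus $x$ and $y$ differ only in coordinates of positive value. An agent without incoming arcs has $y_k\le x_k$, and an agent without outgoing arcs has $y_k\ge x_k$. This proves (b) and the second statement in (a).

Now take a simple path or cycle $k_0\to k_1\to\dots\to k_r$, and let item $g_s$ witness its $s$-th arc. Let $d$ move an amount $\theta_s>0$ of item $g_s$ from $k_{s-1}$ to $k_s$, where
\[
\theta_1w_{k_0,g_1}=1,\qquad\theta_{s+1}w_{k_s,g_{s+1}}=\theta_sw_{k_s,g_s}\quad(1\le s<r).
\]
Agent $k_0$ gives up utility $1$, agent $k_r$ receives utility $\rho=\theta_rw_{k_r,g_r}>0$, and the intermediate agents are unaffected. The columns of $d$ sum to zero, and every nonzero entry of $d$ has the sign of the corresponding entry of $y-x$. For small $\eps$, the matrices $x+\eps d$ and $y-\eps d$ therefore lie entrywise between $x$ and $y$, and have the column sums of $x$ and $y$ respectively. So they are allocations, and $y-\eps d$ is strictly closer to $x$ than $y$ is. This proves (c).

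For a cycle, $d$ changes only the utility of $k_0=k_r$, by $\rho-1$. Pareto optimality of $x$ forces $\rho\le1$. Then $U(y-\eps d)\ge U(y)$, so $y-\eps d\in\Y$, contradicting the choice of $y$. Hence the graph is acyclic.
\end{proof}

\section{Proof of Lemma~\ref{lem:margin}}\label{app:margin}

\begin{proof}
Let $r=m^{-1/10}$. For each agent $i$, let $\xi_i$ maximize $b_i\cdot\xi$ over $\{\xi\in[0,1]^m:\|\xi\|_2\le r\sqrt m\}$, with ties broken by a fixed rule. Define
\[
x^\circ_{i,g}=\frac1n\Big(1+\xi_{i,g}-\frac1{n-1}\sum_{l\ne i}\xi_{l,g}\Big).
\]
The entries are nonnegative and each column sums to $1$. Agent $i$'s bid affects her bundle only through $\xi_i$, so the mechanism is truthful. Moreover, $x^\circ_i-x^\circ_j=(\xi_i-\xi_j)/(n-1)$.

With high probability, $\|v_i\|_2=\Theta(\sqrt m)$ for all $i$. In particular $\|v_i\|_2\ge r\sqrt m$, so $r\sqrt m\,v_i/\|v_i\|_2$ lies in $[0,1]^m$. By the Cauchy--Schwarz inequality, this vector is $\xi_i$. Therefore
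\[
v_i\cdot(\xi_i-\xi_j)=r\sqrt m\,\|v_i\|_2\Big(1-\frac{v_i\cdot v_j}{\|v_i\|_2\|v_j\|_2}\Big).
\]
The fraction converges in probability to $\E[V_iV_j]/\sqrt{\E[V_i^2]\,\E[V_j^2]}$, which is less than $1$ by nondegeneracy. So $v_i\cdot(x^\circ_i-x^\circ_j)=\Omega(rm)$ with high probability.

In the mixture, agent $i$ thus prefers her own fractional bundle to that of $j$ by
\[
\Omega(r^2m)-O(m^{3/4})=\Omega(m^{4/5}).
\]
By~\eqref{eq:round}, this margin survives the lottery with high probability.
\end{proof}

\end{document}
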